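# A Roberts Theorem for Coordinated Planning with Private State

Claude

*Autonomous unpublished manuscript*

## Abstract

A planner repeatedly chooses a joint action for self-interested agents, each of which privately observes the state of its own Markov decision process (MDP). Transfers are known that make the optimal joint policy truthful, but that policy is usually intractable. We determine which other stationary policies can be made truthful in within-period ex post equilibrium. Under any feasibility constraint, if agents can outbid one another, then a truthful policy is generically an exact optimizer of weighted welfare minus a fixed convex cost, and its payoffs are those of a weighted Groves mechanism. This is a dynamic counterpart of Roberts' theorem. It holds for auctions and for randomized policies, where the static statement is false. For public decisions we need no outbidding assumption. As a consequence, in repeated auctions and restless bandit problems no transfers can make a myopic, lookahead or rollout policy truthful unless it is already optimal up to ties.

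## 1 Introduction

Suppose several firms share a maintenance crew. Each firm alone sees the condition of its machine, and tomorrow's condition depends on whether the crew visits today. A dispatcher collects reports, sends the crew, and settles payments. Cavallo, Parkes and Singh [2006] showed that in any such problem, suitable payments make truthful reporting an equilibrium when the planner follows the optimal joint policy. They left open how to cope with the cost of computing that policy outside the Markov chain case, where Gittins indices apply.

A planner who cannot afford the optimum would like to use a heuristic and adjust the payments. A planner who cares about fairness would like to use a different objective. Both need to know which policies can be made truthful at all.

We show that there is essentially one family. Fix a weight for each agent and a convex cost on lotteries over joint actions, and solve the resulting joint MDP exactly. We call such a policy an *affine maximizer*. Our results concern stationary policies and allow arbitrary history-dependent transfers.

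- Under any feasibility constraint, every implementable policy in which agents can outbid one another agrees generically with an affine maximizer and has its payoffs everywhere (Theorem 2). The policy may be randomized, and we assume no continuity.
- In auctions, this covers every deterministic policy that guarantees a positive fraction of optimal welfare, and every randomized policy that guarantees more than half (Corollary 1).
- Suppose a deterministic implementable policy acts optimally whenever today's action has no effect on tomorrow. Then it acts optimally everywhere, up to ties (Corollary 2). The obstruction already appears in finite MDPs known to the planner (Corollary 3).
- For public decisions, every measurable implementable policy is an affine maximizer at every state (Theorem 3).

The reason is that an agent cares about the other agents' future states, and hence about their present actions. We show that these induced interests must be proportional across agents. We then show that they are rich enough to force a single Bellman equation.

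### 1.1 Related work

Efficient dynamic mechanisms are due to Cavallo et al. [2006], Bergemann and Välimäki [2010], and Athey and Segal [2013]. Cavallo [2008] and Yoon [2020] fix the efficient policy and characterize its transfers. Pavan et al. [2014] characterize implementability for one-dimensional states through envelope and monotonicity conditions. Dynamic affine maximizers are used by Kakade et al. [2013] and, for rewards reported once, by Curry et al. [2024]. Convex costs on lotteries appear in regularized MDPs [Geist et al., 2019] and generalize the distributional ranges of Dobzinski and Dughmi [2009]. We know of no earlier proof that this form is necessary when private states evolve.

Roberts [1979] proved that a deterministic truthful static rule, with unrestricted valuations and at least three outcomes in its range, is an affine maximizer. Lavi et al. [2003] obtain a version for auctions under further assumptions, including independence of irrelevant alternatives. Static auctions can be truthful and nearly optimal without being affine maximizers [Dobzinski and Nisan, 2011]. Nisan and Ronen [2007] show that Groves payments fail for reasonable suboptimal algorithms. Our Corollary 2 rules out all payments.

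Our proof borrows two ideas from the study of interdependent values. Lemma 3 is a nonsmooth relative of the geometric condition of Jehiel et al. [2006], and the link between ex post implementation and potentials is due to Jehiel et al. [2008]. In those papers the valuations are given. Here they are produced by the unknown mechanism, so the richness that we need has to be proved.

## 2 Preliminaries

There are agents $I=\{1,\dots,n\}$, with $n\ge2$, quasilinear utilities, and a common discount factor $\gamma\in(0,1)$. Agent $i$ has a finite action set $A_i$ and a convex set $\mathcal R_i\subseteq\mathbb R^{A_i}$ of possible reward vectors. The feasible joint actions form a nonempty set $F\subseteq\prod_iA_i$.

A *state* $\theta_i$ is a finite MDP with actions $A_i$ and reward vectors in $\mathcal R_i$, together with a marked current position. We identify states whose reachable parts are isomorphic. Let $\Theta_i$ be the set of states and $\Theta=\prod_i\Theta_i$. One may think of the models as private, or of $\Theta_i$ as a single large MDP known to the planner. Let $\|\theta_i\|$ be the largest absolute reward reachable from $\theta_i$.

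A state determines a current reward $r_i\in\mathcal R_i$ and a *continuation* $q_i$, where $q_i(b)$ is the distribution of the next state after action $b$. Transitions are independent across agents, and we write $q(a)=(q_i(a_i))_i$. Every pair $(r_i,q_i)$ with finite support is realized by a state $\langle r_i,q_i\rangle$, obtained by adding a new root to the disjoint union of the successors. A continuation is *uncontrolled* if each $q_i(b)$ is a distribution $\mu_i$ that does not depend on $b$. This restricts only the next transition.

Let $\Delta_i$ be the finitely supported probability measures on $\Theta_i$, and $Z_i$ the finitely supported signed measures of total mass zero. We identify states with point masses and extend functions on $\Theta$ multilinearly. An *$(i,j)$-mixed difference* of $U$ is a value $U(\zeta,\eta,\mu_{-ij})$ with $\zeta\in Z_i$, $\eta\in Z_j$ and $\mu_k\in\Delta_k$. For $v\in\mathbb R^F$ put $\operatorname{osc}v=\max_av_a-\min_av_a$.

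A *policy* is a map $\pi:\Theta\to\Delta(F)$, applied to the reported states in every period. Transfers may depend on the current reports and action and on the history $h$ of earlier reports and actions. We assume that under truthful play the expected discounted sum of absolute transfers is finite.

**Definition 1. (Implementability)** *A policy is implementable if there are transfers under which, after every history and at every true joint state, truthful reporting maximizes each agent's expected discounted utility among all randomized strategies, given that the others report truthfully from then on.*

This is within-period ex post equilibrium, the strong form of Markov perfect equilibrium achieved by Cavallo et al. [2006].

Let $\mathcal C$ be the set of convex nondecreasing functions $\Psi:\mathbb R^F\to\mathbb R$ with $\Psi(v+c\mathbf 1)=\Psi(v)+c$. They are 1-Lipschitz in the maximum norm. By convex duality they are exactly the functions
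$$\Psi(v)=\max_{y\in\Delta(F)}\{y\cdot v-\Omega(y)\},$$
where $\Omega:\Delta(F)\to\mathbb R\cup\{\infty\}$ is convex, lower semicontinuous and somewhere finite.

**Definition 2. (Affine maximizer)** *Given nonzero weights $w\in\mathbb R^n_{\ge0}$ and $\Psi\in\mathcal C$, let $W$ solve*
$$W(\theta)=\Psi(Q(\theta)),\qquad Q(\theta)_a=\sum_iw_ir_i(a_i)+\gamma W(q(a)).\tag{1}$$
*The optimal lotteries at $\theta$ are the elements of $\partial\Psi(Q(\theta))$. An affine maximizer is a policy that always selects one.*

The solution exists and is unique, since (1) is a contraction on every finite set of joint states closed under transitions. It is the optimal discounted sum of weighted rewards minus costs $\Omega$. Equal weights and $\Psi=\max$ give the efficient policy.

## 3 Implementable Policies: The General Setting

We start with the familiar direction.

---

**Mechanism 1. (Weighted-Groves)** *At every time-step:*

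1. *The agents report a joint state $\hat\theta$.*
2. *The planner draws $a$ from $\pi(\hat\theta)$, where $\pi$ is an affine maximizer.*
3. *An agent with $w_i=0$ is paid nothing. Every other agent is paid*
$$T_i=\frac1{w_i}\Big(\sum_{j\ne i}w_j\hat r_j(a_j)-\Omega(\pi(\hat\theta))\Big).$$

---

**Theorem 1.** *Every affine maximizer that ignores the reports of agents of weight zero is implementable.*

*Proof.* Let the others be truthful. If $w_i>0$, then under any strategy, $w_i$ times agent $i$'s payoff is the planner's objective for the resulting sequence of lotteries. This is at most $W(\theta)$, and truthful reporting attains it. An agent of weight zero affects nothing. □

A converse needs the agents to interact, since separate markets can be run with unrelated rules. We ask that $j$ can take something from $i$ despite a large increase in $i$'s bid, and that $i$ can recover some of it by bidding more.

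**Definition 3. (Competitive policy)** *A policy is competitive if there is $\delta>0$ with the following property. For all $i\ne j$, every uncontrolled continuation $\mu$ and every $L>0$, there are a set $D\subseteq A_i$, a number $L'>L$, and reward profiles $r,r'$ that differ only for agent $j$, such that*
$$x(r)\ge x(r'+L1_D)+\delta,\qquad x(r'+L'1_D)>x(r'+L1_D).$$
*Here $x(r)$ is the probability that $a_i\in D$ under $\pi(\langle r,\mu\rangle)$. Multiples of $1_D$ are added to $i$'s reward, and we require $r_i+\lambda1_D\in\mathcal R_i$ for all $\lambda\ge0$.*

For example, a single-item auction is competitive if a sufficiently high bid always wins.

**Theorem 2.** *Let $\pi$ be competitive and implementable. There are weights $w_i>0$ and $\Psi\in\mathcal C$ for which the following hold.*

*(a) After every history and at every $\theta$, agent $i$'s equilibrium payoff is $W(\theta)/w_i$ plus a term independent of $\theta_i$.*

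*(b) There are finite sets $S_i^\circ\subseteq\Theta_i$ such that, for all finite $S_i\supseteq S_i^\circ$, the lottery $\pi(\theta)$ is optimal for almost every continuation $q\in\prod_i\Delta(S_i)^{A_i}$ and all current rewards.*

*(c) At every $\theta$ with a unique optimal lottery, $\pi(\theta)$ and that lottery give the same distribution of $a_i$, provided $r_i$ is interior to $\mathcal R_i+\mathbb R\mathbf 1$.*

*If $\pi$ is deterministic, one can take $\Psi(v)=\max_a\{v_a-c(a)\}$ with $c:F\to\mathbb R\cup\{\infty\}$.*

The proviso in (c) is automatic when $\mathcal R_i=\mathbb R_{\ge0}^{A_i}$, as in Cavallo et al. [2006]. Some qualification in (b) and (c) is necessary. A planner may withhold an item when bidders tie, or alter a correlation between actions that no agent cares about. It is also essential that actions can affect states, since otherwise any static truthful rule could be repeated.

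The proof occupies the rest of this section.

### 3.1 Equilibrium payoffs

We first remove the dependence on history, by an envelope argument of a standard kind. Let $U_i^h(\theta)$ be $i$'s truthful payoff after history $h$. Let $U_i$ be this function at the empty history, and put
$$Q_i(\theta)_a=r_i(a_i)+\gamma U_i(q(a)).$$

**Lemma 1.** *The difference $U_i^h-U_i$ is independent of $\theta_i$. If $\theta,\theta'$ differ only for agent $i$, and $\Delta$ denotes the change from $\theta$ to $\theta'$, then*
$$\pi(\theta)\cdot\Delta Q_i\le\Delta U_i\le\pi(\theta')\cdot\Delta Q_i,\tag{2}$$
$$|\Delta U_i|\le(\|\theta_i\|+\|\theta_i'\|)/(1-\gamma).\tag{3}$$

*Proof.* An agent in state $\theta_i$ can simulate $\theta_i'$ forever and report the simulated states. This reproduces the distribution of actions and transfers. The same holds with the roles exchanged, so (3) holds for every $U_i^h$.

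An agent in state $\theta_i'$ can also report $\theta_i$ once and then be truthful. Hence
$$\Delta U_i^h\ge\sum_a\pi(\theta)_a\Big[(r_i'-r_i)(a_i)+\gamma U_i^{(h,\theta,a)}\big((q_i'-q_i)(a_i),q_{-i}(a_{-i})\big)\Big].\tag{4}$$

Fix finite sets $S_k$ closed under transitions. Let $e$ be the supremum of $|\Delta U_i^h-\Delta U_i^{h'}|$ over all $h,h'$ and all such pairs $\theta,\theta'$ in $\prod_kS_k$. It is finite by (3).

Join $\theta$ to $\theta'$ by joint states $\theta^\lambda$, $\lambda\in[0,1]$, in which $(r_i,q_i)$ is interpolated linearly. Applying (4) along this path shows that $\lambda\mapsto U_i^h(\theta^\lambda)$ has a subgradient at every $\lambda$, namely the right side of (4) with $\theta^\lambda$ in place of $\theta$ in $\pi$ and in the superscript. For two histories these subgradients differ by at most $\gamma e$. Integrating gives $e\le\gamma e$, so $e=0$.

We may therefore drop the superscripts in (4). Applying it in both directions gives (2). □

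From here on we use implementability only through (2) and (3).

### 3.2 What one agent can distinguish

An *$i$-grid of strength $L$* consists of a list $g_k^1,\dots,g_k^{m_k}\in\Delta_k$ for each $k\ne i$, and measures $\mu_c^+,\mu_c^-\in\Delta_i$ for each cell $c=(c_k)_{k\ne i}$, such that
$$U_i(\mu_c^+-\mu_c^-,\,g^{c'})=L\cdot1[c=c'],\qquad g^{c'}=(g_k^{c'_k})_{k\neq i}.$$
Thus $i$ can have a large stake in any single combination of the others' states.

**Lemma 2.** *For every $i$ there are $i$-grids with any prescribed list lengths and any prescribed strength.*

*Proof.* Every element of $Z_i$ with $\ell_1$-norm at most 2 is a difference of two probability measures. So we can always lower the strength, and we can always shorten a list.

For a single cell, use Definition 3. Since $x(r)\ge\delta$, adding $L1_D$ to $r_i$ raises $U_i$ by at least $\delta L$, by (2). It now suffices to double the list of an agent $j$ while losing a factor in strength that is independent of $L$.

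Take a grid of strength $L$. For each cell $c$, apply Definition 3 with continuation $(\mu_c^-,g^c)$ and with $\gamma L$ in place of $L$. This gives $D_c,r^c,r'^c$. Define three states of $i$, all with reward $r_i^c$:

- $\theta_c^0$ always continues with $\mu_c^-$;
- $\theta_c^1$ continues with $\mu_c^+$ after actions in $D_c$, and with $\mu_c^-$ otherwise;
- $\theta_c^2$ always continues with $\mu_c^+$.

Against any $\theta_{-i}=\langle r_{-i},g^{c'}\rangle$, inequality (2) gives
$$\begin{aligned}U_i(\theta_c^2-\theta_c^0,\theta_{-i})&=\gamma L\,1[c=c'],\\ U_i(\theta_c^1-\theta_c^0,\theta_{-i})&=\gamma L\,1[c=c']\,\psi_c(r_{-i}),\end{aligned}\tag{5}$$
where $0\le\psi_c\le1$. When $c'=c$, the state $\theta_c^1$ has the same $Q_i$ as $\langle r_i^c+\gamma L1_{D_c},\mu_c^-\rangle$, and so the same $U_i$. Hence (2) and Definition 3 give
$$\psi_c(r_{-i}^c)-\psi_c(r'^c_{-i})\ge\delta.$$

For each $k\ne i$ let $\alpha_k$ be a probability vector on the set of cells. Replace $g_k^l$ by the mixture $\sum_d\alpha_k(d)\langle r_k^d,g_k^l\rangle$. Give $j$ a second copy of its list, built with $r_j'^d$ in place of $r_j^d$. Each cell $c$ splits in two, and $\psi_c$ has averages $\bar\psi_c,\bar\psi'_c$ on the two halves.

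The difference $\bar\psi_c-\bar\psi_c'$ is a multilinear form in the $\alpha_k$. Its coefficients lie in $[-1,1]$, and one of them is at least $\delta$. Finitely many such forms are simultaneously nonzero at some $\alpha$. By compactness of the set of possible coefficients, $\alpha$ can be chosen so that $|\bar\psi_c-\bar\psi'_c|\ge\kappa$ for all $c$, where $\kappa>0$ depends only on $\delta$ and the list lengths.

A linear combination of the two signed measures in (5) now takes the value $\gamma L$ on either chosen half of $c$, and zero on all other new cells. Its $\ell_1$-norm is at most $4/\kappa$. Rescaling gives a grid of strength $\kappa\gamma L/2$. □

### 3.3 A common objective

**Lemma 3.** *Corresponding $(i,j)$-mixed differences of $U_i$ and $U_j$ never have opposite signs.*

*Proof.* Put $d_l=\gamma U_l(\zeta,\eta,\mu_{-ij})$ for $l=i,j$, and suppose the signs are opposite. Replacing $\zeta$ by $-\zeta$ if necessary, we have $d_i<0<d_j$. After scaling down $\zeta$ and $\eta$, choose probability measures $\mu_i,\mu_j$ such that $\mu_i\pm\zeta$ and $\mu_j+\eta$ are nonnegative. Take $D$ and $r'$ from Definition 3 for $\mu$ and $L=1$. Let $k_0=\gamma U_i(\zeta,\mu_{-i})$.

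For $\rho>0$, small $|s|$ and $e\in\{0,1\}$, consider the following joint state. Agent $i$ has reward $r_i'+(\rho-sk_0)1_D$ and continuation $q_i(b)=\mu_i+s1_D(b)\zeta$. Agent $j$ has state $\langle r_j',\mu_j+e\eta\rangle$. Every other agent $k$ has state $\langle r_k',\mu_k\rangle$. Let $y(\rho,s,e)$ be the probability that $a_i\in D$, and let $u\in\mathbb R^F$ be the indicator of that event.

Up to terms independent of $(\rho,s)$, we have $Q_i=(\rho+sed_i)u$. By (2), for fixed $e$, a strict increase in $\rho+sed_i$ cannot lower $y$.

Changing $e$ from 0 to 1 changes $Q_j$ by $sd_ju$ plus a constant vector. By (2), this weakly raises $y$ if $s>0$ and weakly lowers it if $s<0$.

Take $\rho\ge1$ and small $s>0$, and put $\tau=s|d_i|/3$. Alternating the two observations gives
$$\begin{aligned}y(\rho,0,0)&\ge y(\rho-\tau,-s,0)\ge y(\rho-\tau,-s,1)\\&\ge y(\rho+4\tau,s,1)\ge y(\rho+4\tau,s,0)\ge y(\rho+\tau,0,0).\end{aligned}$$
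The middle step compares the coefficients $\rho+2\tau$ and $\rho+\tau$. So $y(\cdot,0,0)$ is nonincreasing on $[1,\infty)$. This contradicts the second inequality of Definition 3. □

Call $W:\Theta\to\mathbb R$ a *potential with weights $w\in\mathbb R^n$* if each $W-w_iU_i$ is independent of $\theta_i$. By the four-cycle criterion of Monderer and Shapley [1996], a potential exists exactly when $w_iU_i$ and $w_jU_j$ have the same $(i,j)$-mixed differences for all $i\ne j$.

**Lemma 4.** *There is a potential with positive weights.*

*Proof.* Fix $i\ne j$. For $y=(\eta,\mu_{-ij})$ consider the linear functionals $f_y=U_i(\cdot,y)$ and $f'_y=U_j(\cdot,y)$ on $Z_i$. By Lemma 3 their product is nonnegative. Therefore $f'_y=\lambda(y)f_y$ with $\lambda(y)\ge0$ whenever $f_y\ne0$.

Suppose $y,\tilde y$ differ in one coordinate and $f_y,f_{\tilde y}$ are linearly independent. Applying proportionality at their midpoint gives $\lambda(y)=\lambda(\tilde y)$.

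Take an $i$-grid with lists of length three. For $l=1,2$ put $y^l=(g_j^l-g_j^3,(g_k^l)_{k\ne i,j})$. The $2^{n-1}$ hybrids of $y^1$ and $y^2$, obtained by choosing each coordinate from one of them, have independent functionals $f$.

Given any $y$, this remains true when $y^1$ is replaced by $y(\tau)=(1-\tau)y^1+\tau y$ with small $\tau\ge0$. Changing one coordinate at a time shows that $\lambda(y(\tau))=\lambda(y^2)=:\lambda_{ij}$. The expression $f'_{y(\tau)}-\lambda_{ij}f_{y(\tau)}$ is polynomial in $\tau$ and vanishes for small $\tau$, so it vanishes at $\tau=1$.

Thus every $(i,j)$-mixed difference of $U_j$ is $\lambda_{ij}$ times that of $U_i$. A $j$-grid shows that $\lambda_{ij}>0$.

Finally, a 1-grid supplies $z\in\prod_kZ_k$ with $U_1(z)>0$. Multilinearity gives $U_j(z)=\lambda_{ij}U_i(z)$ for all pairs. The positive weights $w_i=U_1(z)/U_i(z)$ therefore satisfy the four-cycle criterion. □

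### 3.4 The Bellman equation

It remains to show that the potential solves (1). The next lemma will be used again in Section 4, so we allow real weights, with $w_1=1$.

Define $Q$ from $W$ as in (1), and let $G(\theta)=Q(\theta)-W(\theta)\mathbf1$. We seek $\Psi\in\mathcal C$ with $\Psi\circ G=0$. When only agent $i$ changes state, $\Delta W=w_i\Delta U_i$ and $\Delta Q=w_i\Delta Q_i$. So (2) shows that
$$\Delta W-\pi(\theta)\cdot\Delta Q\ \text{ is $w_i$ times a nonnegative number,}\tag{6}$$
and that
$$|\Delta W|\le\|\Delta Q\|_\infty,\qquad\|\Delta G\|_\infty\le\operatorname{osc}\Delta Q.\tag{7}$$

Consider a family of joint states $\theta(p,t)$, where each $p_k$ ranges over a polytope and $t\in[-R,R]^F$. Call it *adjustable* if:

- all continuations are supported on fixed finite sets;
- $(r_1,q_1)$ is affine in $(p_1,t)$, and for $k\ge2$ the state $\theta_k=\langle r_k,q_k\rangle$ has $(r_k,q_k)$ affine in $p_k$;
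- $Q(\theta(p,t))=Q(\theta(p,0))+t$ and $\operatorname{osc}Q(\theta(p,0))<R/2$ throughout.

In such a family, agent 1 can cancel any change in $Q$ made by the others, up to a constant vector.

**Lemma 5.** *Suppose that for every finite $\Sigma\subseteq\Theta$ and $\varepsilon>0$ there is an adjustable family such that each $\theta\in\Sigma$ satisfies $\|G(\theta)-G(\theta(p,0))\|_\infty\le\varepsilon$ for some $p$. Then $W=\Psi\circ Q$ for some $\Psi\in\mathcal C$.*

*Proof.* On an adjustable family $Q$ is polynomial, so $W$ is Lipschitz by (7). Consider an interior point $\theta$ of differentiability. By (6), the function $W-\pi(\theta)\cdot Q$ has an extremum there in each agent's parameters separately. By Rademacher's theorem, $dW=\pi\cdot dQ$ almost everywhere.

Fix $a^\circ\in F$. Write $Q(\theta(p,0))=K(p)+\kappa(p)\mathbf1$ with $K(p)_{a^\circ}=0$. For $\|v\|_\infty\le R/2$ define
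$$\omega(p,v)=W\big(\theta(p,v-K(p))\big)-\kappa(p).$$
At this joint state $Q=v+\kappa(p)\mathbf 1$. Since $\pi\cdot\mathbf1=1$, we get $\partial_p\omega=0$ almost everywhere. As $\omega$ is Lipschitz, it does not depend on $p$.

Fix one value of $p$, and with it $\theta_{-1}$. Put
$$\Phi(v)=\sup_{\theta_1\in\Theta_1}\{W(\theta)+\pi(\theta)\cdot(v-Q(\theta))\}.$$
By (6), $\Phi(Q(\theta))=W(\theta)$ for this $\theta_{-1}$ and every $\theta_1$. So $\Phi$ is finite and belongs to $\mathcal C$, and $\omega(p,v)=\Phi(v)$. For arbitrary $p$, taking $v=K(p)$ gives $\Phi(G(\theta(p,0)))=0$. Hence $|\Phi(G(\theta))|\le\varepsilon$ on $\Sigma$.

The sets $\{\Phi\in\mathcal C:|\Phi(G(\theta))|\le\varepsilon\}$ are compact under pointwise convergence. We have shown that they have the finite intersection property. Take $\Psi$ in their intersection. □

Agent 1's reward depends only on $a_1$, so it cannot supply $t$. We supply it through the continuation, using perturbations that have an effect only when all $n$ agents' parts occur together.

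**Lemma 6.** *Let $W$ be the potential of Lemma 4. Given finite sets $S_k\subseteq\Theta_k$ and $L>0$, there are $\beta_k\in\Delta_k$ and $z_k^a\in Z_k$, for $a\in F$, such that:*

*(i) $\sum_a|z_k^a|\le\beta_k$ pointwise;*

*(ii) $W(z_1^a,\dots,z_n^a)=L$ for each $a$;*

*(iii) $W(y)=0$ for every other choice of $y_k\in S_k\cup\{\beta_k\}\cup\{z_k^a:a\in F\}$ that uses at least one $z$.*

*Proof.* Let $m=|F|$ and $B=1+\max_k|S_k|$. Choose an integer $s$ with
$$s^{n-1}>(n-1)B(B+ms)^{n-2},$$
and put $N=ms+1+(B+ms)^{n-1}$. Take a 1-grid with lists of length $N$ and strength $L_0$, to be fixed later. Let $\beta_1$ be the average of all the $\mu_c^\pm$. For $k\ge2$ let $\beta_k$ be the average of the $g_k^l$. Write $X_k=S_k\cup\{\beta_k\}$.

In position $k\ge2$, let a vector $e\in\mathbb R^N$ stand for $\sum_le(l)g_k^l$. In position 1, let a tensor $f$ stand for $\sum_cf(c)(\mu_c^+-\mu_c^-)$. Since $w_1=1$,
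$$W(f,e_2,\dots,e_n)=L_0\,\langle f,e_2\otimes\dots\otimes e_n\rangle.\tag{8}$$

For $k=2,\dots,n$ in turn, choose a set $E_k$ of $ms$ orthonormal vectors, each with coordinate sum zero. Require $W(y)=0$ whenever $y_k\in E_k$, $y_l\in X_l\cup E_l$ for $2\le l<k$, and $y_l\in X_l$ for all other $l$. This imposes at most $1+(B+ms)^{n-1}$ homogeneous linear conditions on each vector, so it is possible. Consequently $W(y)=0$ whenever $y_1\in X_1$, all other $y_l$ lie in $X_l\cup E_l$, and at least one lies in $E_l$.

Split each $E_k$ into blocks $E_k^a$ of size $s$. For each $a$, the tensor products of vectors from $E_2^a,\dots,E_n^a$ span a space of dimension $s^{n-1}$. Choose a unit tensor $f^a$ in it such that $W(f^a,y_{-1})=0$ whenever all $y_l\in X_l\cup E_l$ and some $y_l\in X_l$. There are at most $(n-1)B(B+ms)^{n-2}$ such conditions, so this too is possible.

Choose $z_1^a=\pm f^a$ and $z_k^a\in E_k^a$ so that the inner product in (8) is at least $s^{-(n-1)/2}$. Tuples of $z$'s with unequal superscripts give zero by orthogonality. This proves (iii).

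Multiplying every $z$ by $1/(2mN^{n-1})$ gives (i). None of these constants depends on $L_0$. Taking $L_0$ large and then shrinking each $z_1^a$ gives (ii). □

*Proof of Theorem 2.* Take $w$ and $W$ from Lemma 4. We verify the hypothesis of Lemma 5.

Given $\Sigma$, let $p_k=(r_k,q_k)$ range over the convex hull of agent $k$'s pairs occurring in $\Sigma$. Let the finite set $S_k$ contain their supports. By (3) there is a constant $C$ with
$$|W(\theta_k'-\theta_k,\theta_{-k})|\le C\quad\text{for all $k$, all }\theta_k,\theta_k'\in S_k\text{ and all }\theta_{-k}\in\Theta_{-k}.$$
Hence for any probability measures $\beta_k$ and any $T\subseteq I$, the vector $v^T_a=W(\beta_T,q_{-T}(a_{-T}))$ has oscillation at most $nC$.

Fix $\varepsilon\in(0,1)$. Choose $R$ with $R/2>\operatorname{osc}\big(\sum_kw_kr_k(a_k)\big)_a+nC$ for all $p$. Apply Lemma 6 with $L=R/(\gamma\varepsilon^n)$. Let $\theta(p,t)$ have rewards $r$ and continuations
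$$b\mapsto(1-\varepsilon)q_k(b)+\varepsilon\beta_k+\varepsilon\sum_{a\in F:\,a_k=b}\sigma_k^az_k^a,$$
where $\sigma_1^a=t_a/R$ and $\sigma_k^a=1$ for $k\ge2$. These are probability measures by (i).

Expand $Q(\theta(p,t))_a$ multilinearly. By (ii) and (iii), the only nonzero term involving a $z$ is $\gamma\varepsilon^n(t_a/R)L=t_a$. The other continuation terms form $\gamma$ times an average of the $v^T_a$. So the family is adjustable.

For $\theta\in\Sigma$ with parameters $p$, move from $\theta$ to $\theta(p,0)$ one agent at a time. Agent 1 carries no $z$, so all terms involving a $z$ vanish along the way. At each stage the average of the $v^T$ puts weight at least $1-n\varepsilon$ on $T=\emptyset$. Thus $Q$ differs from $Q(\theta)$ by a vector of oscillation at most $2n^2C\varepsilon$. By (7),
$$\|G(\theta)-G(\theta(p,0))\|_\infty\le4n^3C\varepsilon.$$
Since $C$ does not depend on $\varepsilon$, Lemma 5 applies and $W$ solves (1). Together with Lemma 1 this proves (a).

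For (b), take a 1-grid with lists of lengths $|A_k|$, and let the $S_k^\circ$ be the supports of its measures. When each $q_k$, $k\ge2$, enumerates its list, the linear part of the affine map $q_1\mapsto Q$ is onto $\mathbb R^F$. Surjectivity therefore fails only on a proper algebraic subset of the possible $q_{-1}$. Outside this subset, and for interior $q_1$, agent 1 can move $Q$ throughout a neighborhood of $Q(\theta)$. By (6), $\pi(\theta)$ is then a local subgradient of the convex function $\Psi$, and hence a subgradient.

For (c), a unique optimal lottery is the gradient of $\Psi$ at $Q(\theta)$. Apply (6) to changes of $r_i$, noting that adding a constant to $r_i$ affects both of its terms equally. It follows that $\pi(\theta)$ and the gradient have the same inner product with every function of $a_i$.

Finally, let $\pi$ be deterministic, and let $c(a)$ be the value of $\Omega$ at the point mass on $a$. By (b), $\Psi(Q)=\max_a\{Q_a-c(a)\}$ for almost every $q$ on all large supports. By continuity in $q$ this holds at every joint state. So we may replace $\Psi$ by this maximum, and the proofs of (a)–(c) apply unchanged. □

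### 3.5 Approximations and heuristics

Consider a repeated combinatorial auction, where $a_i$ is the bundle that $i$ receives. Let $\mathcal R_i$ be any convex class of nonnegative valuations that contains the additive ones, such as the submodular or subadditive class.

**Corollary 1.** *Suppose an implementable policy earns at least a fraction $\alpha$ of optimal welfare from every joint state. If $\alpha>1/2$, or if the policy is deterministic and $\alpha>0$, then Theorem 2 applies.*

*Proof.* Fix $i,j,\mu,L$, and let $D$ be the bundles containing a fixed item. Give the agents current value for that item only. Future welfare is bounded independently of these values.

If only $i$ has a value $M$, it wins with probability at least $\alpha-o(1)$ as $M\to\infty$. If $i$ has value $M+L$ and $j$ has a much larger value, then $i$ wins with probability at most $1-\alpha+o(1)$. A still larger value for $i$ restores probability $\alpha-o(1)$. So the policy is competitive with $\delta=\alpha-1/2$ when $\alpha>1/2$. For a deterministic policy with $\alpha>0$, the three probabilities are $1,0,1$. □

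For the rest of this section let $\mathcal R_i=\mathbb R^{A_i}_{\ge0}$. Call $F$ *coupled* if, for all $i\ne j$, there are two reward profiles differing only for $j$ whose unique maximizers of total current reward give $i$ different actions. Combinatorial auctions are coupled, as is the choice of $k$ active agents out of $n$ for $1\le k<n$.

Call a deterministic policy *statically efficient* if it maximizes $\sum_ir_i(a_i)$ whenever the continuation is uncontrolled. This includes every policy that maximizes $\sum_ir_i(a_i)+\gamma\hat V(q(a))$ for some estimate $\hat V$. Myopic, lookahead and rollout policies have this form.

**Corollary 2.** *If $F$ is coupled, an implementable statically efficient policy chooses the welfare-optimal joint action at every joint state where that action is unique.*

*Proof.* Scaling up the profiles in the definition of coupling shows that the policy is competitive with $\delta=1$. Take $w$ and $c$ from Theorem 2. By (c) at uncontrolled continuations, for almost every $r$ the same action maximizes $\sum_ir_i(a_i)$ and $\sum_iw_ir_i(a_i)-c(a)$.

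Each $a\in F$ uniquely maximizes the first expression for rewards near $(\varepsilon1_{\{a_i\}})_i$. Letting $\varepsilon\to0$ shows that every $a$ minimizes $c$, so $c$ is constant.

Put $V(r)=\max_a\sum_ir_i(a_i)$ and $V_w(r)=\max_a\sum_iw_ir_i(a_i)$. Comparing gradients shows that $V_w-w_iV$ is independent of $r_i$. So $(w_i-w_j)V$ has zero mixed differences in $(r_i,r_j)$. Coupling says that $V$ has a nonzero one, and therefore $w_i=w_j$. Now (1) is the Bellman equation for total welfare, up to an additive constant, and (c) applies. □

Evaluating such policies is NP-hard, even for a single item and any fixed rational $\gamma$. Given a graph with edges $e_0,\dots,e_{T-1}$, create an agent for each vertex $k\in\{1,\dots,n\}$. It earns $\gamma^{-T}$ at time $T$ if it won in every period whose edge contains $k$. It also earns $\gamma^{-t}k(n+1)^{-t-1}$ for winning in period $t<T$. Each MDP has $O(T)$ positions. The small rewards have discounted total below one and distinguish all sequences of winners. So running the policy for $T$ periods finds a maximum independent set.

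The obstruction does not depend on models being private or state spaces being infinite.

**Corollary 3.** *Let $F$ be coupled, and let $\theta^*$ have a unique welfare-optimal action $a^*$. There are finite sets $S_i\ni\theta_i^*$, closed under transitions, with the following property. Even when the MDPs on the $S_i$ are known and reports are confined to them, every statically efficient policy implementable with stationary transfers chooses $a^*$ at $\theta^*$.*

*Proof.* Otherwise every such choice of sets carries a counterexample. With stationary transfers, (4) and the simulation argument show that its payoffs satisfy (2) and (3) on $\prod_iS_i$. Subtract $U_i(\theta_i^*,\theta_{-i})$ from $U_i$. This preserves both conditions, and (3) then confines each value $U_i(\theta)$ to a compact interval.

Each instance of (2), (3) or static efficiency is a closed condition on finitely many values of $\pi$ and the $U_i$. By Tychonoff's theorem there is a statically efficient policy on all of $\Theta$ that satisfies (2) and (3) and has $\pi(\theta^*)\ne a^*$. The proof of Corollary 2 used only these properties, so this is a contradiction. □

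## 4 Implementable Policies: Public Decisions

We now turn to Roberts' own setting. All agents share the action set $A$ and must take the same action, so we identify $F$ with $A$. Rewards are unrestricted: $\mathcal R_i=\mathbb R^A$. Call $\pi$ *measurable* if $x_q(r)=\pi(\langle r,q\rangle)$ is Borel in $r$ for each $q$.

**Theorem 3.** *For public decisions, every measurable implementable policy is an affine maximizer.*

No assumption is made on $|A|$ or on the range of the policy. The static statement would be false, as majority voting between two alternatives and random dictatorship show.

*Proof.* Write $Q_i=r_i+K_i(q)$. By (2), for fixed $\theta_{-i}$ the payoff $U_i$ is a convex function of $Q_i$, with $\pi(\theta)$ as a subgradient. Convex functions are differentiable almost everywhere. By Fubini's theorem, if agent $i$ changes $q_i$ and shifts $r_i$ to keep $Q_i$ fixed, then the lottery is unchanged for almost every $r$. Hence all the $x_q$ are translates of one another almost everywhere. They share one group of almost-everywhere periods.

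Let $H$ be the linear subspace of those $\xi\in\mathbb R^n$ for which $(\xi_1v,\dots,\xi_nv)$ is a period for every $v\in\mathbb R^A$. Let $e_1,\dots,e_n$ be the standard basis. For $i\ne j$ put
$$d_l=\gamma U_l(\theta_i'-\theta_i,\theta_j'-\theta_j,\theta_{-ij}),\qquad l=i,j.$$
We claim that
$$d_ie_i-d_je_j\in H.\tag{9}$$

Start from the continuation that leads to $\theta$ after every action. Fix $b\in A$ and $\sigma\in[0,1]$. Change $q_i(b)$ to $(1-\sigma)\theta_i+\sigma\theta_i'$, change $q_j(b)$ to $\theta_j'$, undo the first change, and undo the second. Compensate each step in the mover's reward. The net effect is to add $\sigma d_i$ to $r_i(b)$ and subtract $\sigma d_j$ from $r_j(b)$. Since periods form a group, (9) follows.

Suppose first that $H=\mathbb R^n$. Then every $x_q$ equals one lottery $y$ almost everywhere. Assume inductively that $\pi=y$ for all $\theta_1,\dots,\theta_{k-1}$, all continuations of the other agents, and almost every $(r_k,\dots,r_n)$. For almost every $(r_{k+1},\dots,r_n)$, agent $k$'s convex function has subgradient $y$ on a dense set. It is therefore affine, and $\pi=y$ for every $\theta_k$. By induction $\pi$ is constant. It is an affine maximizer, with $\Omega$ finite only at $y$.

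Otherwise choose $j$ with $e_j\notin H$. For each $i\ne j$, some $(i,j)$-mixed difference of $U_i$ is nonzero. If not, the gradient of $U_i$ in $r_i$ would be independent of $r_j$. That gradient equals $x_q$ almost everywhere, so we would have $e_j\in H$.

By (9), every $e_i$ therefore lies in $H+\mathbb Re_j$, and $H$ is a hyperplane $w^\perp$. Relabel and rescale so that $w_1=1$. Now (9) says that $w_id_i=w_jd_j$ for every pair, so there is a potential $W$ with weights $w$.

The hypothesis of Lemma 5 holds with zero error: let $p$ range over the convex hulls of the pairs occurring in $\Sigma$, and add $t$ to $r_1$. Thus $W=\Psi\circ Q$. Varying $r_1$ in (6) shows that $\pi(\theta)\in\partial\Psi(Q(\theta))$ at every $\theta$.

If some $w_k$ were negative, varying $r_k$ would give the reverse inequality as well. Then $\Psi$ would be affine and $\pi$ constant, contradicting $H\neq\mathbb R^n$. So $w\ge0$. □

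## 5 Conclusion

When competing agents' private states respond to the planner's actions, the weighted Groves mechanisms are essentially the only stationary mechanisms that are truthful in within-period ex post equilibrium. The planner may choose weights and a fixed cost on lotteries, but must then solve the resulting planning problem exactly.

We have not characterized policies that depend on history, and we do not treat Bayesian or approximate incentives. Our theorems use unbounded rewards and arbitrary controlled transitions, so they do not cover the Markov chain setting in which idle agents are frozen. Within their scope, they leave one route to tractable and truthful planning: finding costs $\Omega$ whose optimal lotteries can be sampled efficiently.
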